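# The Modal μ-Calculus as a Complete Behavioural Specification Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hennessy-Milner logic with greatest fixed points can be drawn as disjunctive modal transition systems, and it supports structural composition and quotient. It cannot, however, require that anything eventually happens. We extend the theory to the whole modal μ-calculus: acceptance automata with parity conditions form a commutative residuated lattice under fair modal refinement.

We also determine the worst-case size of the quotient of specifications with $m$ and $n$ states. Without priorities it lies between $2^{(m-1)(n-1)}$ and $2^{mn}$ states, which proves a conjecture of Beneš et al. With priorities up to $2d$, where $1\le d\le m$, it is $2^{\Theta(d\,mn\log(mn))}$. Finally, we show that no such theory exists if refinement is replaced by logical implication.

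## 1 Introduction

A property of a reactive system can be stated as a formula, or drawn as a transition system which implementations have to refine. Formulae are expressive and easily combined by Boolean operations. Behavioural specifications can also be composed in parallel and divided by one another.

Beneš, Delahaye, Fahrenberg, Křetínský and Legay [4] showed that for Hennessy-Milner logic with greatest fixed points (νHML) one need not choose. This logic is as expressive as disjunctive modal transition systems (DMTS) and nondeterministic acceptance automata (NAA), and NAA form a commutative residuated lattice up to modal refinement.

Their running example is a server which, after a request, works until it issues a grant. In νHML one cannot demand that the grant ever comes. That takes a least fixed point:

$$\begin{aligned}\nu X.\ &[\mathsf{grant},\mathsf{idle},\mathsf{work}]X\ \wedge\\ &[\mathsf{request}]\,\mu Y.\big((\langle\mathsf{work}\rangle\mathbf{tt}\vee\langle\mathsf{grant}\rangle\mathbf{tt})\wedge[\mathsf{work}]Y\wedge[\mathsf{grant}]X\wedge[\mathsf{idle},\mathsf{request}]\mathbf{ff}\big).\end{aligned}$$

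The property is still easy to draw. A state $x$ may loop on $\mathsf{grant}$, $\mathsf{idle}$ and $\mathsf{work}$, and may move to $y$ on $\mathsf{request}$. The state $y$ must loop on $\mathsf{work}$ or return to $x$ on $\mathsf{grant}$. Giving $x$ priority 2 and $y$ priority 1 forbids staying in $y$ forever.

The difficulty lies in the quotient $S/T$, the most permissive specification whose composition with $T$ refines $S$. The missing component has to meet the liveness obligations of $S$ on those runs on which $T$ meets its own, and it does not see which run $T$ takes.

**Contribution.** Firstly, we remove the restriction to greatest fixed points from the theory of [4]. Finite parity NAA, which have the expressive power of the modal μ-calculus, form a commutative residuated lattice up to fair modal refinement (Theorem 7). The theory of [4] is the case in which all priorities are 0. The lattice is also a Heyting algebra. This yields a translation of formulae under which implication coincides with modal refinement (Theorem 8).

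Secondly, we settle the question left open in [4] about the size of the quotient, and prove the conjecture made there that an exponential blow-up is unavoidable. The bounds are tight up to lower-order terms in the exponent without priorities (Theorem 9), and up to a constant factor in the exponent with priorities (Theorem 10). The lower bounds hold over a fixed alphabet, with $T$ an implementation, and for every automaton which has the right implementations.

Finally, one would most like to have the same algebra on formulae up to logical equivalence. We prove that this is impossible, for νHML as well as for the μ-calculus (Theorem 12).

**Related work.** The theory of [4] was developed further in [11, 5] and is surveyed in [10]. These papers treat greatest fixed points only. DMTS originate in the work of Larsen and Xinxin on process equations [17]. Verdier and Raclet [22] give a quotient for acceptance specifications with reachability constraints.

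The equivalence of parity NAA with the μ-calculus is not new: they are the μ-automata of Janin and Walukiewicz [15]. Our refinement is a fair simulation in the sense of [13]. Simulation between such automata, and DMTS with fairness conditions, have been used for abstraction by Dams and Namjoshi [7] and by Fecher and Huth [12].

Dividing a μ-calculus formula by a *process* is partial model checking [1]. In controller synthesis, quotients of automata have been studied over deterministic processes [2], and the setting has been extended to nondeterministic processes in [3]. Here the divisor is an arbitrary specification with its own liveness conditions, and the quotient is adjoint to composition among all specifications. Riba [20] obtains a linear implication for alternating tree automata which read a common input tree.

Several of our techniques have classical sources. The quotient combines the sets of state pairs of [4] with the method of traces used to remove alternation from tree automata [18]. Theorem 8 is an analogue of the existence of guidable tree automata [6]. The game behind Theorem 10 follows the memory lower bounds for Streett games in [8, 14]. The example behind Theorem 11 is in the spirit of Emerson's uniform inevitability [9].

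## 2 Specification Formalisms

Let $\Sigma$ be a finite alphabet. Implementations are image-finite labelled transition systems (LTS) over $\Sigma$ with one initial state. We use two standard results.

**Fact A** [23]. Consider games on possibly infinite graphs with finitely many colours. Parity games are determined, with positional winning strategies. A player who wins a game with a Rabin objective, in particular with a finite union of parity conditions, has a positional winning strategy.

**Fact B** [19]. A nondeterministic Streett word automaton with $n$ states and $k$ pairs can be turned into an equivalent deterministic parity automaton with at most $2n^n(k+1)^{n(k+1)}(n(k+1))!$ states. Shifting the priorities by one gives an automaton for the complement.

### 2.1 The Modal μ-Calculus

The modal μ-calculus [16] extends Hennessy-Milner logic by least and greatest fixed points, and νHML is its fragment with greatest fixed points only. We write $\llbracket\phi\rrbracket$ for the set of LTS satisfying $\phi$, and $\phi\Vdash\psi$ if $\llbracket\phi\rrbracket\subseteq\llbracket\psi\rrbracket$.

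The logic is invariant under bisimulation and closed under negation, and every satisfiable formula has a finite model [21]. Every finite LTS $I$ has a characteristic νHML formula $\chi_I$, whose models are the LTS bisimilar to $I$.

### 2.2 Parity NAA

A *transition set* over a set $A$ is a finite subset of $\Sigma\times A$. A *matching* of transition sets $M$ and $N$ is a set of triples $(a,s,t)$ whose projections $\{(a,s)\}$ and $\{(a,t)\}$ are exactly $M$ and $N$. We write $M\bowtie N$ for the set of matchings. We identify $(a,s,t)$ with $(a,(s,t))$, so that a matching is again a transition set.

A *fair NAA* is a structure $S=(S,S^0,\mathrm{Tran},\mathrm{Acc})$. Here $S^0\subseteq S$ is a finite set of initial states, $\mathrm{Tran}(s)$ is a set of transition sets over $S$ for each state $s$, and $\mathrm{Acc}\subseteq S^\omega$ is the set of *accepted* sequences. We call $S$

- *regular* if $S$ is finite and $\mathrm{Acc}$ is ω-regular;
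- a *parity NAA* if its states carry priorities from a finite subset of $\mathbb N$, and a sequence is accepted iff the largest priority occurring infinitely often is even;
- *plain* if it is a parity NAA with all priorities 0.

Plain NAA are the NAA of [4]. An LTS is a plain NAA in which $S^0$ and all $\mathrm{Tran}(s)$ are singletons.

The *refinement game* of $S$ against $T$ begins with Spoiler choosing $s^0\in S^0$ and Duplicator choosing $t^0\in T^0$. A round from position $(s,t)$ has three steps:

1. Spoiler chooses $M\in\mathrm{Tran}(s)$.
2. Duplicator chooses $N\in\mathrm{Tran}(t)$ and $L\in M\bowtie N$.
3. Spoiler chooses $(a,s',t')\in L$, and the next position is $(s',t')$.

A player who cannot move loses. Duplicator wins an infinite play if its $S$-component is rejected or its $T$-component is accepted. If she has a winning strategy, we write $S\le_m T$ and speak of *(fair) modal refinement*. For plain NAA this is the modal refinement of [4], and for LTS it is bisimilarity.

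Let $\llbracket S\rrbracket$ be the set of LTS $I$ with $I\le_m S$. Thorough refinement $S\le_t T$ means $\llbracket S\rrbracket\subseteq\llbracket T\rrbracket$. The two induced equivalences are $\equiv_m$ and $\equiv_t$. For states $s$ and $t$ of parity NAA, $s\le_m t$ means that Duplicator wins from $(s,t)$.

Let $\bot$ have no states. Let $\top$ be the plain NAA with one state, which is initial and allows all transition sets.

**Proposition 1.** *Modal refinement is a preorder with least element $\bot$ and greatest element $\top$. In particular, $S\le_m T$ implies $S\le_t T$.*

**Lemma 2.** *For every regular NAA one can construct a modally equivalent finite parity NAA.*

### 2.3 Parity DMTS

A *parity DMTS* consists of states with priorities, a finite set of initial states, may transitions $s\overset{a}{\dashrightarrow}t$, and disjunctive must transitions $s\to N$. Here $N$ is a set of pairs $(a,t)$ with $s\overset{a}{\dashrightarrow}t$.

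We read it as the parity NAA in which $\mathrm{Tran}(s)$ consists of the finite sets of may transitions from $s$ that intersect every $N$ with $s\to N$. It is a *parity MTS* if it has one initial state and every such $N$ is a singleton.

### 2.4 Equivalences

**Theorem 3** (essentially [15]). *A set of LTS is definable by a μ-calculus formula iff it is definable by a finite parity NAA, iff it is definable by a finite parity DMTS. The translations are effective.*

## 3 Specification Theory

We define all operations on NAA. As in [4], the translations carry them over to DMTS and to formulae.

### 3.1 Disjunction, Conjunction and Structural Composition

The disjunction $S\vee T$ is the disjoint union of $S$ and $T$.

Conjunction and composition can be treated together. For transition sets $M$ and $N$ and $\odot\in\{\wedge,\|\}$, define a set $M\odot N$ of transition sets by

$$M\wedge N=M\bowtie N,\qquad M\,\|\,N=\big\{\,\{(a,s,t)\mid (a,s)\in M,\ (a,t)\in N\}\,\big\}.$$

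The fair NAA $S\odot T$ has states $S\times T$, initial states $S^0\times T^0$, and

$$\mathrm{Tran}(s,t)=\bigcup\{M\odot N\mid M\in\mathrm{Tran}(s),\ N\in\mathrm{Tran}(t)\}.$$

It accepts a sequence iff both components are accepted. On plain NAA these are the operations of [4]. On LTS, $\|$ is the synchronous product.

A *projection* is a surjection $g\colon M\to M'$ between transition sets which preserves labels. It acts on a set of triples $(a,s,t)$ with $(a,s)\in M$ by leaving $t$ unchanged. The construction of the quotient needs only the following property of $\odot$.

**Lemma 4.** *A projection $g\colon M\to M'$ maps $M\odot N$ onto $M'\odot N$.*

Let $\mathsf U$ be the one-state LTS with a loop for every label.

**Theorem 5.** *The following hold for all fair NAA.*

1. *If $S\le_m S'$ and $T\le_m T'$, then $S\odot T\le_m S'\odot T'$.*
2. *$S\vee T$ is a least upper bound and $S\wedge T$ a greatest lower bound of $S$ and $T$. Their sets of implementations are $\llbracket S\rrbracket\cup\llbracket T\rrbracket$ and $\llbracket S\rrbracket\cap\llbracket T\rrbracket$.*
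3. *Up to $\equiv_m$, the operation $\|$ is associative and commutative with unit $\mathsf U$.*

### 3.2 Quotient

Let $S$ and $T$ be finite parity NAA and $P=T\times S$. A pair $(t,s)\in P$ stands for the obligation that the unknown component, combined with $t$, refines $s$. We first say when an obligation is passed on correctly to successors.

Let $M$ be a transition set and $f\colon M\to 2^P$. We say that $(M,f)$ *supports* $(t,s)$ if, for all $N\in\mathrm{Tran}(t)$ and $L\in M\odot N$, there are $K\in\mathrm{Tran}(s)$ and $W\in L\bowtie K$ such that

$$(t',s')\in f(a,x)\quad\text{for all }(a,(x,t'),s')\in W.$$

To check liveness, we must also remember which obligation gave rise to which. The states of the quotient are therefore relations $q\subseteq P\times P$. We write $q(p)=\{p'\mid(p,p')\in q\}$ and $\operatorname{ran}q=\bigcup_p q(p)$. The fair NAA $Q=S/_{\!\odot}T$ is defined as follows.

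- A state $q$ is initial iff $\operatorname{ran}q\subseteq T^0\times S^0$ and every $t^0\in T^0$ occurs in some pair of $\operatorname{ran}q$.
- A transition set $Z$ over $Q$ belongs to $\mathrm{Tran}(q)$ iff, for every $p\in\operatorname{ran}q$, the set $Z$ with the map $(a,q')\mapsto q'(p)$ supports $p$.
- A *trace* of $q_0q_1\cdots$ is a sequence $p_0p_1\cdots$ with $p_0\in\operatorname{ran}q_0$ and $(p_k,p_{k+1})\in q_{k+1}$ for all $k$. It is *bad* if its $T$-component is accepted and its $S$-component is rejected. The sequence $q_0q_1\cdots$ is accepted iff it has no bad trace.

We write $S/T$ for $S/_{\!\|}T$ and $T\Rightarrow S$ for $S/_{\!\wedge}T$.

**Theorem 6.** *Let $S$ and $T$ be finite parity NAA. Then $S/_{\!\odot}T$ is regular, and for every parity NAA $X$, finite or not,*

$$X\odot T\le_m S\quad\text{iff}\quad X\le_m S/_{\!\odot}T.$$

From now on, Lemma 2 is tacitly applied to the results of operations on finite parity NAA.

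**Theorem 7.** *Up to $\equiv_m$, finite parity NAA form a Heyting algebra under $\wedge$, $\vee$, $\Rightarrow$, and a commutative residuated lattice under $\wedge$, $\vee$, $\|$, $/$. All operations are effective, and finite plain NAA form a subalgebra.*

### 3.3 Negation and Thorough Refinement

Let $\mathsf E$ be the parity NAA obtained from $\top$ by adding a state $z$ of priority 1 and making it the only initial state. Its set $\mathrm{Tran}(z)$ consists of all transition sets over the two states in which $z$ occurs. We put $\neg S=(S\Rightarrow\mathsf E)$.

**Theorem 8.** *For all finite parity NAA $S$ and $X$, the set $\llbracket\neg S\rrbracket$ is the complement of $\llbracket S\rrbracket$, and $X\le_t S$ iff $X\le_m\neg\neg S$.*

Hence if $S_\phi$ is any finite parity NAA for the formula $\phi$, then so is $\neg\neg S_\phi$, and

$$\phi\Vdash\psi\quad\text{iff}\quad\neg\neg S_\phi\le_m\neg\neg S_\psi.$$

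### 3.4 Size of the Quotient

We measure size by the number of states. Since a DMTS is an NAA on the same states, the lower bounds also apply to DMTS.

**Theorem 9.** *If $S$ and $T$ are plain NAA with $m$ and $n$ states, then $S/T$ is modally equivalent to a plain NAA with at most $2^{mn}$ states.*

*For all $m,n\ge1$ there are a plain MTS $S$ with $m+1$ states and an LTS $T$ with $n+1$ states, over six letters, such that every parity NAA $Q\equiv_t S/T$ has at least $2^{mn}$ states.*

**Theorem 10.** *Let $d\ge1$. If $S$ and $T$ are parity NAA with $m$ and $n$ states and priorities at most $2d$, then $S/T$ is modally equivalent to a parity NAA with $2^{O(d\,mn\log(2d\,mn))}$ states.*

*For all $m,n$ with $mn\ge2$ there are a parity MTS $S$ with $2m+2d+1$ states and priorities at most $2d$, and an LTS $T$ with $n+1$ states, over eight letters, such that every parity NAA $Q\equiv_t S/T$ has at least $((mn)!)^d$ states.*

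Consequently, for inputs with $m\ge12$ and $n\ge2$ states and $1\le d\le m$, the worst case is $2^{\Theta(d\,mn\log(mn))}$. For the lower bound, apply the theorem with parameters $d'=\min(d,\lfloor m/4\rfloor)$, $m'=\lfloor(m-2d'-1)/2\rfloor$ and $n'=n-1$.

### 3.5 Quotient up to Logical Equivalence

If $X$ implements $S/T$, then $X\|J$ implements $S$ for every implementation $J$ of $T$. The converse holds when $T$ is an LTS. In general, no construction can achieve it.

**Theorem 11.** *There are plain MTS $S$ and $T$, with four and two states, such that no μ-calculus formula has as its finite models exactly the finite LTS $X$ with*

$$X\|J\in\llbracket S\rrbracket\quad\text{for all }J\in\llbracket T\rrbracket.$$

*The same holds if $J$ ranges over the finite members of $\llbracket T\rrbracket$ only.*

One might still hope for a coarser composition which has an adjoint up to logical equivalence. The finite model property rules this out.

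**Theorem 12.** *Let $\mathcal L$ be a set of μ-calculus formulae which contains νHML. There are no binary operations $\otimes$ and $\oslash$ on $\mathcal L$ such that*

1. *$\llbracket\phi\otimes\psi\rrbracket=\llbracket\psi\otimes\phi\rrbracket$;*
2. *$\llbracket\chi_I\otimes\chi_J\rrbracket=\llbracket\chi_{I\|J}\rrbracket$ for all finite LTS $I$ and $J$;*
3. *$\phi\otimes\psi\Vdash\theta$ iff $\phi\Vdash\theta\oslash\psi$.*

Here the alphabet is assumed to have at least three letters. Thus $\equiv_m$ cannot be replaced by $\equiv_t$ in Theorem 7, nor in the corresponding theorem of [4], however composition is extended from systems to specifications.

## 4 Conclusion and Future Work

The whole modal μ-calculus carries a complete behavioural specification theory. Its quotient is necessarily exponential in the product of the numbers of states, and it depends essentially on a refinement relation finer than implication.

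Our bounds count states. We have not determined the smallest possible description of the transition constraints, the constant in the exponent of Theorem 10, or the exact bound when $T$ has many more priorities than $S$ has states.

# Appendix: Proofs

## A Proofs of Section 2

**Proof of Proposition 1.** Reflexivity is witnessed by copying. Spoiler has no initial move in $\bot$, and $\top$ can answer every transition set and accepts every sequence.

For transitivity, Duplicator runs her strategies for $S_1\le_m S_2$ and $S_2\le_m S_3$ side by side. The first answers $M_1$ with $M_2$ and $L_1\in M_1\bowtie M_2$. The second answers $M_2$ with $M_3$ and $L_2\in M_2\bowtie M_3$. She plays $M_3$ and the matching

$$\{(a,s_1,s_3)\mid\exists s_2:(a,s_1,s_2)\in L_1,\ (a,s_2,s_3)\in L_2\}.$$

When Spoiler picks a triple, she picks a witness $s_2$ and continues both plays. Acceptance passes from the first component to the second, and from there to the third. ∎

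Call a map $h\colon A\to B$ between the state sets of fair NAA a *covering* if

- $h(A^0)=B^0$;
- $\mathrm{Tran}(h(s))=\{h(M)\mid M\in\mathrm{Tran}(s)\}$ for all $s$;
- an infinite path from an initial state of $A$ is accepted iff its image is.

**Lemma 13.** *If there is a covering $h\colon A\to B$, then $A\equiv_m B$.*

*Proof.* In both games Duplicator keeps the position on the graph of $h$. She answers $M$ by $h(M)$ in one game and $h(M)$ by $M$ in the other, with the matching given by $h$. ∎

**Proof of Lemma 2.** Let $D$ be a deterministic parity automaton for $\mathrm{Acc}$, with initial state $r^0$ and transition function $\delta$. Define $S\times D$ with initial states $(s^0,\delta(r^0,s^0))$ for $s^0\in S^0$. The state $(s,r)$ has the priority of $r$, and its transition sets are

$$\{(a,(s',\delta(r,s')))\mid(a,s')\in M\},\qquad M\in\mathrm{Tran}(s).$$

The map $(s,r)\mapsto s$ is a covering. ∎

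**Proof of Theorem 3.** By [15], formulae and μ-automata can be translated effectively into each other. In the absence of atomic propositions, a μ-automaton is a parity automaton whose transition conditions are disjunctions of formulae

$$\bigwedge_{(a,t)\in M}\langle a\rangle t\ \wedge\ \bigwedge_{a\in\Sigma}[a]\bigvee_{(a,t)\in M}t.$$

Its acceptance game is the refinement game of an LTS against the parity NAA with these transition sets $M$. This gives the first equivalence.

Every parity DMTS is a parity NAA. Conversely, given a finite parity NAA $S$, define a parity DMTS $S'$ with states $(s,M)$ for $M\in\mathrm{Tran}(s)$. Such a state has the priority of $s$ and is initial iff $s$ is. For every $(a,t)\in M$ it has the must transition

$$(s,M)\to\{(a,(t,M'))\mid M'\in\mathrm{Tran}(t)\},$$

and it has just the may transitions which these require. The transition sets of $(s,M)$ are exactly those which become $M$ when the second components of states are erased. Hence $S'\le_m S$.

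Now let $I$ be an LTS with $I\le_m S$. The first step of every round is forced for Spoiler. So Duplicator knows in advance, for every possible next position, which transition set she will choose there. Recording this set as second component turns her strategy into one for $I\le_m S'$. ∎

## B Proofs of Section 3

**Proof of Lemma 4.** For $\|$ the claim follows from the surjectivity of $g$. For $\wedge$, the image of a matching is a matching. Conversely, $L'\in M'\bowtie N$ is the image of

$$\{(a,s,t)\mid(a,s)\in M,\ g(a,s)=(a,s'),\ (a,s',t)\in L'\},$$

which belongs to $M\bowtie N$. ∎

**Proof of Theorem 5.** Both products are commutative up to isomorphism. Likewise, $\|$ is associative with unit $\mathsf U$ up to isomorphism. This proves 3.

For 1 it suffices to treat $T=T'$. Duplicator keeps the two $T$-components equal and runs her strategy for $S\le_m S'$ on the others. Suppose Spoiler plays $L\in M\odot N$, and the strategy answers $M$ with $M'$ and $V\in M\bowtie M'$. The natural maps $V\to M$ and $V\to M'$ are projections. By Lemma 4, $L$ is the image of some $\hat L\in V\odot N$, whose other image $L'$ lies in $M'\odot N$. Duplicator plays $L'$ and the matching

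$$\{(a,(s,t),(s',t))\mid(a,(s,s'),t)\in\hat L\}.$$

Spoiler's next choice determines a triple of $V$, with which she continues the game of $S$ against $S'$. This strategy wins.

For 2, the claims about $\vee$ are immediate. We have $S\wedge T\le_m S$, since Duplicator can answer $L\in M\bowtie N$ by $M$; symmetrically, $S\wedge T\le_m T$. We also have $X\le_m X\wedge X$, since she can answer $M$ by the diagonal matching. So $X\le_m S$ and $X\le_m T$ imply $X\le_m X\wedge X\le_m S\wedge T$ by 1. Taking $X$ to be an LTS gives the claim about implementations. ∎

### B.1 Proof of the Quotient: Theorems 6 and 7

**Lemma 14.** *Let $g\colon M\to M'$ be a projection and $f\colon M'\to2^P$. Then $(M',f)$ supports $p$ iff $(M,f\circ g)$ does.*

*Proof.* Given $L\in M\odot N$ and $K$, call $(a,x,t')\in L$ and $(a,s')\in K$ *partners* if $(t',s')\in f(g(a,x))$. A suitable matching $W$ exists iff every element of $L$ has a partner in $K$ and every element of $K$ has one in $L$. This holds iff the same condition holds for $g(L)$, $K$ and $f$. By Lemma 4, the sets $g(L)$ are exactly the members of $M'\odot N$. ∎

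Write $Q=S/_{\!\odot}T$.

**Lemma 15.** *If $X\le_m Q$, then $X\odot T\le_m S$.*

*Proof.* Alongside the play $((x_k,t_k),s_k)$, Duplicator maintains a play $(x_k,q_k)$ which follows her winning strategy for $X\le_m Q$. She ensures that the pairs $p_k=(t_k,s_k)$ form a trace of $q_0q_1\cdots$.

When Spoiler chooses $(x_0,t_0)$, the strategy provides an initial state $q_0$. She chooses $s_0$ with $(t_0,s_0)\in\operatorname{ran}q_0$.

Suppose Spoiler plays $L\in M\odot N$, with $M\in\mathrm{Tran}(x_k)$ and $N\in\mathrm{Tran}(t_k)$. The strategy answers $M$ with $Z\in\mathrm{Tran}(q_k)$ and $V\in M\bowtie Z$. We have $p_k\in\operatorname{ran}q_k$. So by Lemma 14 for the projection $V\to Z$, the set $V$ with the map $(a,(x',q'))\mapsto q'(p_k)$ supports $p_k$.

By Lemma 4 for the projection $V\to M$, the set $L$ is the image of some $\hat L\in V\odot N$. Hence there are $K\in\mathrm{Tran}(s_k)$ and $\hat W\in\hat L\bowtie K$ such that

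$$(t',s')\in q'(p_k)\quad\text{for all }(a,((x',q'),t'),s')\in\hat W.$$

Duplicator plays $K$ and the matching in $L\bowtie K$ obtained from $\hat W$ by erasing $q'$. When Spoiler picks an element of it, she restores a $q'$ from $\hat W$ and continues the auxiliary play with $(a,x',q')\in V$. Then $(p_k,p_{k+1})\in q_{k+1}$, as required.

Suppose that in an infinite play both $x_0x_1\cdots$ and $t_0t_1\cdots$ are accepted. Then $q_0q_1\cdots$ is accepted, so the trace $p_0p_1\cdots$ is not bad. Hence $s_0s_1\cdots$ is accepted. ∎

**Lemma 16.** *If $X\odot T\le_m S$, then $X\le_m Q$.*

*Proof.* Write the positions of the game of $X\odot T$ against $S$ as $(x,p)$ with $p\in P$. Duplicator wins an infinite play iff its $X$-component is rejected, its $T$-component is rejected, or its $S$-component is accepted. This is a union of three parity conditions. By Fact A she has a positional winning strategy $\sigma$.

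We describe a strategy for $X\le_m Q$. When Spoiler chooses $x_0$, let $R$ be the set of pairs $(t^0,s^0)$ such that $\sigma$ answers $(x_0,t^0)$ with $s^0$. Duplicator chooses the identity relation on $R$ as $q_0$.

She maintains the following invariant. Every $p\in\operatorname{ran}q_k$ is the end of a finite trace of $q_0\cdots q_k$, and for every such trace the positions $(x_0,p_0),\dots,(x_k,p_k)$ are those of a play following $\sigma$.

Suppose Spoiler plays $M\in\mathrm{Tran}(x_k)$. For $(a,x')\in M$, let $q_{a,x'}$ consist of all pairs $(p,p')$, with $p=(t,s)\in\operatorname{ran}q_k$ and $p'=(t',s')$, for which the following round from $(x_k,p)$ is possible:

1. Spoiler plays some $L\in M\odot N$ with $N\in\mathrm{Tran}(t)$.
2. Duplicator answers according to $\sigma$.
3. Spoiler picks $(a,(x',t'),s')$.

By the invariant, $\sigma$ has an answer to every such $L$. These answers show that $M$ with the map $(a,x')\mapsto q_{a,x'}(p)$ supports $p$, for every $p\in\operatorname{ran}q_k$. Put $g(a,x')=(a,q_{a,x'})$. By Lemma 14, $g(M)\in\mathrm{Tran}(q_k)$.

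Duplicator plays $g(M)$ and the matching given by $g$. Since $\sigma$ is positional, the invariant is preserved.

In an infinite play, every trace of $q_0q_1\cdots$, together with $x_0x_1\cdots$, is a play following $\sigma$. So if $x_0x_1\cdots$ is accepted, then no trace is bad. ∎

**Lemma 17.** *If $S$ and $T$ have $m$ and $n$ states and priorities at most $2d$, then the sequences rejected by $Q$ are recognised by a nondeterministic Streett automaton with $mn+1$ states and $2d+1$ pairs.*

*Proof.* The automaton has a start state and the states $P$, and it guesses a trace. For every odd $j\le 2d$, one pair demands that if the $T$-priority $j$ occurs infinitely often, then so does a larger one. For every even $j\le2d$, one pair demands the same of the $S$-priorities. Together these say that the trace is bad. ∎

**Proof of Theorem 6.** Combine Lemmas 15, 16 and 17. ∎

**Proof of Theorem 7.** Applied to finite parity NAA, all operations give regular NAA. By Lemma 2 these can be taken to be finite parity NAA. Proposition 1 and Theorem 5 give a bounded lattice and a compatible commutative monoid. Theorem 6 gives the residuals of $\wedge$ and $\|$. All constructions are effective.

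If $S$ and $T$ are plain, then no trace is bad, so both residuals are plain. The other operations clearly preserve plainness. ∎

### B.2 Proof of Negation: Theorem 8

**Lemma 18.** *For every parity NAA $Y$, we have $Y\le_m\mathsf E$ iff $\llbracket Y\rrbracket=\emptyset$.*

*Proof.* Against $\mathsf E$, Spoiler can keep the play in $z$ until Duplicator is stuck, or forever. So $\mathsf E$ has no implementation, and $Y\le_m\mathsf E$ implies $\llbracket Y\rrbracket=\emptyset$.

For the converse, consider the following parity game on $Y$. At $y$, Builder chooses $M\in\mathrm{Tran}(y)$, and Pathfinder chooses $(a,y')\in M$. A player who cannot move loses, and Builder wins the accepted sequences. A positional winning strategy for Builder from an initial state defines an LTS which implements $Y$. So if $\llbracket Y\rrbracket=\emptyset$, then Pathfinder wins from all initial states, by Fact A.

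Duplicator uses his strategy as follows. At position $(y,z)$, let Spoiler play $M$ and let Pathfinder choose $(a,y')\in M$. She plays the matching

$$\{(a,y',z)\}\cup\{(b,y'',\top)\mid(b,y'')\in M\},$$

together with its second projection, which lies in $\mathrm{Tran}(z)$. She wins every play which reaches $\top$. A play which stays in $z$ follows Pathfinder's strategy, so its $Y$-component is rejected. ∎

**Proof of Theorem 8.** Let $X$ be a finite parity NAA or an LTS. In both cases $X\wedge S$ is modally equivalent to a parity NAA. By Theorem 6, Lemma 18 and Theorem 5,

$$X\le_m\neg S\iff X\wedge S\le_m\mathsf E\iff\llbracket X\rrbracket\cap\llbracket S\rrbracket=\emptyset.$$

If $X$ is an LTS, then $\llbracket X\rrbracket$ is its bisimilarity class, and the last condition says $X\notin\llbracket S\rrbracket$. So $\llbracket\neg S\rrbracket$ is the complement of $\llbracket S\rrbracket$. Applying the equivalence to $\neg S$ in place of $S$ gives the second claim. ∎

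### B.3 Proof of the Size Bounds: Theorems 9 and 10

**Upper bounds.** The set $\mathrm{Tran}(q)$ depends only on $\operatorname{ran}q$. In the plain case all sequences are accepted, so $q\mapsto\operatorname{ran}q$ is a covering of a plain NAA with state set $2^P$.

In general, Lemma 17 and Fact B give a deterministic parity automaton $D$ for the acceptance condition of $S/T$, with $2^{O(d\,mn\log(2d\,mn))}$ states. In the product $(S/T)\times D$ from the proof of Lemma 2, the transition sets and the priority of $(q,r)$ depend only on $(\operatorname{ran}q,r)$. Hence $(q,r)\mapsto(\operatorname{ran}q,r)$ is a covering of a parity NAA with at most $2^{mn}|D|$ states. Lemma 13 completes both proofs.

**Common setting for the lower bounds.** Split $\Sigma$ into ordinary letters $\Gamma$ and *marks* $F$. Both $S$ and $T$ will be transition systems in which every state has exactly one $F$-transition. This transition is a loop, and its label is the mark of the state.

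The two initial states have the same mark. In $S$, distinct $a$-successors of a state have distinct marks, for every $a\in\Gamma$. We read $T$ as an LTS, and $S$ as a parity MTS with may transitions only.

The *shadow* of a path of $T$ from its initial state is the path of $S$ from its initial state with the same labels and the same marks. It is unique if it exists. A word $w\in\Gamma^\omega$ is *admissible* if every such path of $T$ labelled by $w$ or by a prefix of $w$ has a shadow, and all infinite shadows among these are accepted.

A *tree* is a nonempty prefix-closed subset of $\Gamma^*$ in which every word has a proper extension.

**Lemma 19.** *Let $Q\equiv_t S/T$ be a finite parity NAA. There is a nondeterministic word automaton $\mathcal N$ over $\Gamma$, with the states, initial states and priorities of $Q$, such that:*

1. *every word accepted by $\mathcal N$ is admissible;*
2. *if all infinite branches of a tree $\mathcal W$ are admissible, then some map $\lambda\colon\mathcal W\to Q$ labels every infinite branch with an accepting run of $\mathcal N$.*

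*Proof.* By Theorem 6, an LTS $X$ implements $Q$ iff $X\|T\le_m S$. Call a state $q$ of $Q$ *consistent* if there is an LTS $I_q$ whose initial state refines $q$. Let $\mathcal N$ have a transition $q\xrightarrow{a}q'$ iff some $M\in\mathrm{Tran}(q)$ contains $(a,q')$, contains a transition for every mark, and has only consistent targets.

For 1, let $q_0q_1\cdots$ be an accepting run on $a_1a_2\cdots$, with witnessing sets $M_k\in\mathrm{Tran}(q_k)$. Build an LTS $X$ from a path $y_0\xrightarrow{a_1}y_1\xrightarrow{a_2}\cdots$. For every $(b,q)\in M_k$, add a $b$-transition from $y_k$ to the initial state of $I_q$. Duplicator wins against $Q$ by playing $M_k$ at $(y_k,q_k)$. Hence $X\|T\le_m S$.

In the latter game, let Spoiler follow the states $(y_k,t_k)$, for a path $t_0t_1\cdots$ of $T$ labelled by $a_1a_2\cdots$ or by a prefix of it. Since $y_k$ enables all marks, Duplicator's state $s_k$ must have the mark of $t_k$. Her states therefore form a shadow, which is accepted if it is infinite.

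For 2, let $X$ be the tree $\mathcal W$ with transitions $w\xrightarrow{a}wa$, and with a transition from every node to a deadlock for every mark. Duplicator wins the game of $X\|T$ against $S$ by following shadows and answering marks by the loops. Hence $X\le_m Q$.

Fix a winning strategy for this last game, and let $\lambda(\varepsilon)$ be its initial choice. When the play has reached $(w,\lambda(w))$, the strategy chooses a transition set $M$ and a matching. For every $wa\in\mathcal W$, pick a triple $(a,wa,q')$ of this matching and put $\lambda(wa)=q'$.

The set $M$ contains all marks because $w$ enables them. Its targets are consistent because Duplicator wins from every triple of the matching. So every infinite branch is labelled by a run of $\mathcal N$, and this run is accepting because the strategy wins. ∎

In both constructions below, *a state has a loop on every letter of $\Gamma$ for which nothing else is said*. The alphabet $\Gamma$ contains letters $\mathsf{rotS}$, $\mathsf{rotT}$ and $\mathsf{add}$. For $p=(u,v)\in\mathbb Z_m\times\mathbb Z_n$, with $0\le u<m$ and $0\le v<n$, and for a word $w$, put

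$$w@p=\mathsf{rotS}^{\,m-u}\;\mathsf{rotT}^{\,n-v}\;w\;\mathsf{rotS}^{\,u}\;\mathsf{rotT}^{\,v}.$$

This word will move the pair $p$ to $(0,0)$, apply $w$, and undo the rotation. For $A\subseteq\mathbb Z_m\times\mathbb Z_n$, let $w_A$ be the concatenation of the words $\mathsf{add}@p$ for $p\in A$, in some order.

**Lower bound of Theorem 9.** Let $\Gamma=\{\mathsf{rotS},\mathsf{rotT},\mathsf{add},\mathsf{test}\}$ and $F=\{\mathsf{root},\mathsf{other}\}$. The states of $S$ are $\{s^0\}\cup\mathbb Z_m$ and those of $T$ are $\{t^0\}\cup\mathbb Z_n$. The initial states $s^0$ and $t^0$ are marked $\mathsf{root}$, and the rest are marked $\mathsf{other}$.

- The letter $\mathsf{rotS}$ takes $u$ to $u+1$ in $S$, and $\mathsf{rotT}$ takes $v$ to $v+1$ in $T$.
- In both systems, $\mathsf{add}$ leads from the initial state to itself and to $0$.
- The letter $\mathsf{test}$ is disabled at the state $0$ of $S$, and at all states of $T$ except $0$.

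All paths of $T$ labelled $w_A$ have shadows. The pairs formed by the end of a shadow and the end of its path are $(s^0,t^0)$ and the members of $A$. Hence $w_A\,\mathsf{rotS}^\omega$ is admissible, and

$$w_A\,(\mathsf{test}@p)\,\mathsf{rotS}^\omega\text{ is admissible}\iff p\notin A.$$

Let $\mathcal W_A$ be the tree of prefixes of these finitely many admissible words, and let $\lambda_A$ be the labelling given by Lemma 19.

Suppose $\lambda_A(w_A)=\lambda_B(w_B)$ and $p\in A\setminus B$. Follow $\lambda_A$ along $w_A$, and then follow $\lambda_B$ along $(\mathsf{test}@p)\,\mathsf{rotS}^\omega$. This is an accepting run of $\mathcal N$ on an inadmissible word, a contradiction. So the $2^{mn}$ states $\lambda_A(w_A)$ are distinct. ∎

**Lower bound of Theorem 10.** Let $\Gamma=\{\mathsf{rotS},\mathsf{rotT},\mathsf{add},\mathsf{up},\mathsf{down}\}$ and $F=\{\mathsf{root},\mathsf{zero},\mathsf{other}\}$. The LTS $T$ has the same states, and the same transitions on $\mathsf{rotT}$ and $\mathsf{add}$, as before. Its state $0$ is now marked $\mathsf{zero}$. The states of $S$ are

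- the initial state $s^0$, marked $\mathsf{root}$;
- the pairs $(u,f)$ with $u\in\mathbb Z_m$ and $f\in\{\mathsf{zero},\mathsf{other}\}$, marked $f$;
- states $e_1,\dots,e_{2d}$, marked $\mathsf{zero}$.

The state $e_j$ has priority $j$, and all others have priority 0. Put $e_0=(0,\mathsf{zero})$. The transitions of $S$ are as follows.

- $\mathsf{rotS}$ takes $(u,f)$ to $(u+1,f)$.
- $\mathsf{rotT}$ takes $(u,f)$ to both $(u,\mathsf{zero})$ and $(u,\mathsf{other})$.
- $\mathsf{add}$ takes $s^0$ to both $s^0$ and $e_0$.
- $\mathsf{up}$ takes $e_j$ to $e_{j+1}$ for $0\le j<2d$, and $\mathsf{down}$ takes every $e_j$ to $e_0$.

Identify $(u,v)\in\mathbb Z_m\times\mathbb Z_n$ with the situation in which $T$ is in $v$ and its shadow is in $(u,f)$, where $f$ is the mark of $v$. Let $w_*=w_{\mathbb Z_m\times\mathbb Z_n}$. After $w_*$, the possible situations are $(s^0,t^0)$ and all $mn$ pairs.

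For $1\le j\le2d$, the word $(\mathsf{up}^j\,\mathsf{down})@p$ returns each of these situations to itself. The largest priority seen on the way is $j$ when starting from $p$, and 0 otherwise.

An *item* is a pair $(p,i)$ with $p\in\mathbb Z_m\times\mathbb Z_n$ and $1\le i\le d$. There are $\ell=d\,mn\ge2$ items. Define the *request* and the *grant* of an item by

$$\mathrm{req}(p,i)=(\mathsf{up}^{2i-1}\,\mathsf{down})@p,\qquad\mathrm{gr}(p,i)=(\mathsf{up}^{2i}\,\mathsf{down})@p.$$

Consider $w_*$ followed by an infinite sequence of requests and grants. Such a word is admissible iff

> (∗) whenever $(p,i)$ is requested infinitely often, some $(p,i')$ with $i'\ge i$ is granted infinitely often.

*A game on $\mathcal N$.* A round starts at a state $q$ of $\mathcal N$ and has two parts.

1. Adam offers two distinct items. Eve chooses one of them, $\kappa$, and a path of $\mathcal N$ from $q$ labelled $\mathrm{req}(\kappa)$.
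2. Adam chooses either of the two offered items, $\kappa'$. Eve extends the path by one labelled $\mathrm{gr}(\kappa')$.

Eve loses if she is stuck, and she wins an infinite play if her path satisfies the parity condition. Give each of her moves the largest priority on the corresponding path. Then this is a parity game on a finite graph.

*Eve wins.* Consider the rule by which she requests the offered item that was granted more recently, with ties broken in a fixed way. Suppose $\kappa$ is not granted after round $r$. Whenever $\kappa$ is requested in a later round, the other offered item is granted, and that item had not been granted since round $r$. This can happen only once for each item. So every item requested infinitely often is granted infinitely often, and (∗) holds.

Let $\mathcal W$ be the tree of prefixes of the words $w_*\,\mathrm{req}(\kappa_1)\,\mathrm{gr}(\kappa_1')\cdots$ produced by this rule. By König's lemma, all its infinite branches are produced by the rule, so they are admissible. Let $\lambda$ be given by Lemma 19. Eve wins from $\lambda(w_*)$ by using the rule and following $\lambda$.

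By Fact A, she has a positional winning strategy from $\lambda(w_*)$. Fix one, and let $V\subseteq Q$ be the set of states at which rounds can start in plays following it. For every such play, $w_*$ followed by the word of the play is accepted by $\mathcal N$. By Lemma 19, the play satisfies (∗).

*Counting.* Call an enumeration $\kappa_1,\dots,\kappa_\ell$ of the items *descending* if $(p,i')$ precedes $(p,i)$ whenever $i'>i$. Listing the items in blocks $i=d,d-1,\dots,1$ shows that there are at least $((mn)!)^d$ descending enumerations. Fix one.

For $0\le k<\ell$, let $G_k$ be the graph on $V$ whose edges are the rounds which follow Eve's strategy and grant none of $\kappa_1,\dots,\kappa_k$. Every edge of $G_k$ is an edge of $G_{k-1}$. We can therefore choose sets

$$C_0\supseteq C_1\supseteq\dots\supseteq C_{\ell-1}$$

such that $C_k$ is a bottom strongly connected component of $G_k$. Pick $q\in C_{\ell-1}$.

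We claim that at $q$, Eve answers every offer $\{\kappa_k,\kappa_{k'}\}$ with $k<k'$ by requesting $\kappa_{k'}$. Suppose she requests $\kappa_k=(p,i)$, and let Adam grant $\kappa_{k'}$. This round is an edge of $G_k$ starting in $C_k$, so it lies on a cycle of $G_k$. Adam can reach $q$ and then repeat this cycle forever.

In that play, $(p,i)$ is requested infinitely often. All items $(p,i')$ with $i'\ge i$ are among $\kappa_1,\dots,\kappa_k$, so they are granted only finitely often. This contradicts (∗) and proves the claim.

Eve's answers at $q$ thus determine the enumeration. Distinct descending enumerations give distinct states, and so $|Q|\ge((mn)!)^d$. ∎

### B.4 Proof of Impossibility: Theorems 11 and 12

**Proof of Theorem 11.** We use three letters $a,b,c$.

The MTS $T$ has states $t_b$ and $t_c$, of which $t_c$ is initial. Each has may $a$-transitions to both states and a must $a$-transition to $t_c$. In addition, $t_b$ has a may $b$-loop and $t_c$ has a may $c$-loop. In any implementation of $T$, every reachable state enables $a$, and none enables both $b$ and $c$.

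The MTS $S$ has states $s^0$, $u$, $v$ and $\top$.

- The initial state $s^0$ has may $a$-transitions to $u$ and to $v$.
- The state $u$ has a may $a$-loop and a may $c$-transition to $\top$.
- The state $v$ has a must $a$-loop, and may transitions to $\top$ on $a$ and on $b$.
- The state $\top$ has may loops on all letters.

In an LTS over $\{a,b,c\}$, a state refines $u$ iff it cannot reach a $b$-transition by $a$-steps. It refines $v$ iff it starts an infinite $a$-path on which $c$ is never enabled.

For $i,j\ge1$, let $X_{i,j}$ be the finite LTS

$$a.x,\qquad\text{where}\quad x=a^i.b.\mathbf 0+a^j.(c.\mathbf 0+a^\omega).$$

Here $\mathbf 0$ is a deadlock, and $a^\omega$ is an $a$-transition to a state whose only transition is an $a$-loop.

Let $J\in\llbracket T\rrbracket$. Then $X_{i,j}\|J\le_m S$ iff every $a$-successor $y$ of the initial state of $J$ satisfies one of the following:

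- no state reached from $y$ by exactly $i$ steps $a$ enables $b$, that is, $(x,y)\le_m u$;
- some state reached from $y$ by exactly $j$ steps $a$ does not enable $c$, that is, $(x,y)\le_m v$.

If $i=j$, one of the two always holds, because no state enables both $b$ and $c$.

If $i\ne j$, define a finite LTS $J$ as follows. Take an $a$-path $y_0,y_1,\dots,y_{i+2}$ from the initial state $y_0$, with an $a$-loop at $y_{i+2}$ and a $c$-loop at every $y_k$. Add a state $y'$ with a $b$-loop and with transitions $y_i\xrightarrow{a}y'\xrightarrow{a}y_{i+2}$. Relating every $y_k$ to $t_c$ and $y'$ to $t_b$ shows that $J\le_m T$. Both conditions fail for $y=y_1$.

Hence, under either reading of the theorem, $X_{i,j}$ has the property in question iff $i=j$.

Suppose a formula defined this property on finite LTS, and let $Q$ be an equivalent finite parity NAA. Let $\beta_i=a^{i-1}.b.\mathbf 0$ be the first state on the $b$-branch of $x$. Since $Q$ is finite, there are $i\ne j$ such that $\beta_i$ and $\beta_j$ refine the same states of $Q$.

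Take a winning strategy for $X_{j,j}\le_m Q$, and play its first two rounds with $\beta_i$ in place of $\beta_j$. Every position reached is winning for Duplicator. Thus $X_{i,j}\le_m Q$, a contradiction. ∎

**Proof of Theorem 12.** Let $\theta$ and $\psi$ be νHML formulae for the MTS $S$ and $T$ of Theorem 11; they exist by [4]. For every finite LTS $X$, the following statements are equivalent.

- $X\in\llbracket\theta\oslash\psi\rrbracket$.
- $\chi_X\otimes\psi\Vdash\theta$, by bisimulation invariance and 3.
- $\psi\Vdash\theta\oslash\chi_X$, by 1 and 3.
- $\chi_J\Vdash\theta\oslash\chi_X$ for all finite $J\in\llbracket\psi\rrbracket$, by the finite model property applied to $\psi\wedge\neg(\theta\oslash\chi_X)$.
- $X\|J\in\llbracket\theta\rrbracket$ for all finite $J\in\llbracket\psi\rrbracket$, by 3, 1 and 2.

So the formula $\theta\oslash\psi$ contradicts Theorem 11. ∎
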